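\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide}
\usepackage[colorlinks=true,urlcolor=black,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\s}{\mathsf{s}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\spn}{\mathrm{span}}

\begin{document}

\title[Lattice-Cartan Restriction Semigroups]{Lattice-Cartan Restriction Semigroups and Twisted Steinberg Algebras beyond the Hausdorff Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the twisted Steinberg algebras of arbitrary ample semicategories, Hausdorff or not, over any unital ring. They are exactly the algebras spanned by a torsion-free subtractive restriction semigroup on which linear spans preserve intersections of order ideals, and this semigroup determines the twist. This removes the meets from the reconstruction theorem of Bice, Jones and Kudryavtseva and the conditional expectation from that of Brownlowe, Clark, Lin and Naingue, and it covers algebras to which neither theorem applies. We also show that the semigroup cannot in general be replaced by its diagonal. Over every field there are non-isomorphic effective ample groupoids whose Steinberg algebras are diagonally isomorphic.
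\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}

The problem of recognising a convolution algebra from its internal structure goes back to the theorems of Kumjian \cite{Kum86} and Renault \cite{Ren08} on diagonals and Cartan subalgebras of $C^*$-algebras. For the Steinberg algebras of \cite{Ste10,CFST14} and their twisted versions \cite{ACCLMR22}, the corresponding result is \cite[Theorem 6.6]{A23}, which builds a twisted groupoid from a quasi-Cartan subalgebra. It only reaches twists satisfying a local bisection hypothesis, of the kind Steinberg used in \cite{Ste19} to recover a groupoid from its algebra and diagonal.

Two recent papers avoid this hypothesis by specifying a semigroup rather than a subalgebra, as was done for $C^*$-algebras in \cite{BCLM25}. Bice, Jones and Kudryavtseva prove in \cite[Theorem 7.6]{BJK26} that an algebra with a Boolean-Cartan restriction semigroup is the Steinberg algebra of a Hausdorff ample semicategory. They allow any ring of scalars but no twist. Brownlowe, Clark, Lin and Naingue prove in \cite[Theorem 5.1]{BCLN26} that an algebra over an indecomposable commutative ring has a Cartan inverse semigroup exactly when it is a twisted Steinberg algebra of a Hausdorff ample groupoid.

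The first of these theorems rests on a linear extension of the meet operation and the second on a conditional expectation, and either assumption forces the Hausdorff property. However, the groupoids of inverse semigroups and self-similar groups often fail to be Hausdorff \cite{CEPSS19,SS21}, and a theory of semi-Boolean restriction semigroups without meets is proposed in \cite{BJK26} as future work. For $C^*$-algebras, Exel and Pitts \cite{EP22} treat non-Hausdorff groupoids which are topologically free, but they characterise an essential quotient of the groupoid algebra.

Our first aim is a reconstruction theorem for all twisted ample semicategories over all rings. Even if two elements of a semigroup $B$ have no meet, the order ideals they generate have an intersection. We therefore replace the meet axiom of \cite{BJK26} by
\[\spn(I)\cap\spn(J)=\spn(I\cap J),\]
where $I$ and $J$ range over the order ideals of $B$ invariant under the twisting group. Given the other axioms, this condition is both necessary and sufficient for the algebra to be the twisted Steinberg algebra of the ultrafilter semicategory of $B$ (Theorem \ref{Main}). Every twist arises in this way and is recovered from its semigroup (Theorem \ref{Converse}). The class of algebras obtained is strictly larger than before. Over every field it contains the algebra of a second countable groupoid which is covered by neither \cite{BJK26} nor \cite{BCLN26}, whatever semigroup one chooses (Theorem \ref{NoModel}).

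Our second aim is to see how much of this structure can be discarded. When $B$ is fundamental, we describe all the algebras that occur without the new axiom, and deduce that the linearity of meets assumed in \cite{BJK26} is then automatic. One might also hope that, as in Renault's theorem, the diagonal alone suffices for effective groupoids. We prove this when the isotropy algebras at the non-Hausdorff points have only trivial units, and disprove it in general over every ring in which some prime number is invertible. We do not know whether there is a counterexample over $\mathbb Z$.

Our method is to localise the algebra at ultrafilters of projections, in the manner of Pierce \cite{Pie67}. Categories of germs of restriction semigroups with local units were constructed by Kudryavtseva \cite{Kud24,Kud25}. The idea of recognising a convolution algebra from bases of its stalks appears in Mr\v cun's work \cite{Mrc07} on Hopf algebroids of \'etale Lie groupoids.

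\subsection{Outline}

Section \ref{s:prelim} fixes our terminology, and Section \ref{s:twist} defines twists over ample semicategories and their algebras. In Section \ref{s:rep} we construct the twist of a pre-Cartan semigroup from germs (Theorem \ref{GermTwist}) and identify its points with ultrafilters. Section \ref{s:main} introduces lattice-Cartan semigroups and contains the reconstruction theorem and its converse. In Section \ref{s:forms} we recover the theorem of \cite{BJK26} and give two further forms of our axiom over a field. Section \ref{s:fund} deals with fundamental semigroups and Section \ref{s:new} with an algebra that has no Hausdorff model. Finally, Section \ref{s:diag} contains the positive and negative results on diagonals (Theorems \ref{Rigid} and \ref{NonRigid}).

\section{Restriction Semigroups and Semicategories}\label{s:prelim}

We follow the conventions of \cite[\S\S3--4]{BJK26}. Compact spaces are not assumed to be Hausdorff.

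\subsection{Restriction Semigroups}

Let $B$ be a semigroup with a commutative subsemigroup $P$ of idempotents, called \emph{projections}. Write $a\leq b$ when $a\in bP$. We call $B$ a \emph{restriction semigroup} if each $b\in B$ has a smallest projection $\s(b)$ with $b\s(b)=b$ and, for all $a,b\in B$ and $p\in P$,
\[\tag{Restriction}\s(ab)=\s(\s(a)b)\qquad\text{and}\qquad pb=b\s(pb).\]
Then $\s(p)=p$, $\s(bp)=\s(b)p$, and $\leq$ is a partial order in which $a\leq b$ means $a=b\s(a)$. An inverse semigroup is always regarded as a restriction semigroup relative to all its idempotents, with $\s(b)=b^{-1}b$.

\subsection{Ample Semicategories}

A \emph{semicategory} is a set $S$ with a subset $S^0$ of units, a source map $\s:S\to S^0$, a partially defined range map $\rr$ into $S^0$, and an associative product defined on
\[S^2=\{(\alpha,\beta)\mid\rr(\beta)\text{ is defined and equals }\s(\alpha)\}.\]
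Both maps fix the units, the units are neutral for the product, $\s(\alpha\beta)=\s(\beta)$, and $\alpha\beta$ has a range exactly when $\alpha$ does, the two ranges then being equal. A \emph{section} is a subset on which $\s$ is injective. We put $S_x=\s^{-1}\{x\}$.

A semicategory with a topology is \emph{ample} if $\s:S\to S$ is a local homeomorphism, $\rr$ is continuous with open domain, the product is continuous, $S^2$ is closed in $S\times S$, and the compact open sets form a basis. Then $S^0$ is open and Hausdorff, although $S$ need not be Hausdorff. The compact open sections form a basis and, under the product of subsets, a restriction semigroup whose projections are the compact open subsets of $S^0$. The ample semicategories in which every element is invertible are the usual ample groupoids. For these facts see \cite[Propositions 4.2, 4.6 and 4.8]{BJK26}.

\section{Twisted Semicategory Algebras}\label{s:twist}

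From now on we assume that
\begin{center}
\textbf{$K$ is a ring with $1\neq0$ and $T$ is a group of central units of $K$.}
\end{center}
As in \cite{BJK26}, a \emph{$K$-algebra} is a ring which is a unital $K$-bimodule satisfying $k(ab)=(ka)b$, $(ak)b=a(kb)$ and $a(bk)=(ab)k$. It need not have an identity.

\begin{definition}
A \emph{twist} is an ample semicategory $\Sigma$ with a free action of $T$ by homeomorphisms which preserves sources, ranges and the domain of $\rr$, and satisfies
\[\tag{Central}(t\sigma)\tau=t(\sigma\tau)=\sigma(t\tau).\]
We call $\Sigma$ a twist \emph{over} the orbit space $S=\Sigma/T$, and write $\dot\sigma$ and $\dot V$ for the images in $S$ of $\sigma\in\Sigma$ and $V\subseteq\Sigma$.
\end{definition}

If $\sigma$ and $t\sigma$ lie in one section then they are equal, so $t=1$. The translates of a section are therefore disjoint. As the orbit map is open, it maps each open section homeomorphically onto an open subset of $S$, and in particular identifies $\Sigma^0$ with its image $S^0$. The structure maps descend to $S$, and $\Sigma^2$ is the full preimage of $S^2$ under the open surjection $\Sigma\times\Sigma\to S\times S$. It follows that $S$ is an ample semicategory and that $\Sigma\to S$ is locally trivial. Over a Hausdorff groupoid we thus get the discrete twists of \cite{ACCLMR22}; compare \cite[\S2]{BCLN26}.

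For a compact open section $V\subseteq\Sigma$, define $1_V:\Sigma\to K$ by $1_V(t\sigma)=t^{-1}$ for $\sigma\in V$ and $t\in T$, with $1_V=0$ off $TV$. Note that $1_{tV}=t1_V$. We put
\[K(S;\Sigma)=\spn\{1_V\mid V\subseteq\Sigma\text{ is a compact open section}\}.\]
Every $f\in K(S;\Sigma)$ satisfies $f(t\sigma)=t^{-1}f(\sigma)$ and is non-zero on only finitely many orbits in each $\Sigma_x$. Any factorisation $\dot\sigma=\alpha\beta$ in $S$ lifts to a factorisation $\sigma=\tau\upsilon$, uniquely up to replacing $(\tau,\upsilon)$ by $(t^{-1}\tau,t\upsilon)$. This replacement does not alter $f(\tau)g(\upsilon)$, so we can define
\[(fg)(\sigma)=\sum f(\tau)g(\upsilon),\]
with one term for each factorisation of $\dot\sigma$. Only finitely many $\beta$ contribute, and only finitely many $\alpha$ for each of them.

\begin{proposition}
We have $1_V1_W=1_{VW}$ for all compact open sections $V$ and $W$. Consequently $K(S;\Sigma)$ is a $K$-algebra.
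\end{proposition}

\begin{proof}
A non-zero term of $(1_V1_W)(\sigma)$ requires $\beta\in\dot W$ with $\s(\beta)=\s(\sigma)$ and $\alpha\in\dot V$ with $\s(\alpha)=\rr(\beta)$, so there is at most one. There is one exactly when $\sigma=t\tau\upsilon$ for some $t\in T$, $\tau\in V$ and $\upsilon\in W$, and then its value is $t^{-1}$. This proves the formula. As each $1_V$ has central values, $(k1_V)(l1_W)=kl1_{VW}$, and the algebra axioms follow from the associativity of the product of subsets.
\end{proof}

We call $K(S;\Sigma)$ the \emph{twisted Steinberg algebra}, and write $KS$ when $T=\{1\}$. If $S$ is Hausdorff then each $\dot V$ is clopen, so all elements of $K(S;\Sigma)$ are locally constant and we recover the algebras of \cite{BJK26} and \cite{ACCLMR22}. Without the Hausdorff assumption, $KS$ is the algebra of \cite{Ste10} for groupoids and of \cite{Kud25} for categories.

\section{Topological Representation without Meets}\label{s:rep}

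For $T=\{1\}$, the following is \cite[Definition 7.1]{BJK26} with the meet axiom deleted.

\begin{definition}
Let $B$ be a multiplicative subsemigroup of a $K$-algebra $A$ which is a restriction semigroup with projections $P$. We call $B$ \emph{pre-Cartan} if it commutes with $K$, spans $A$, contains $TB$ and satisfies
\begin{align}
\tag{Torsion-Free}\label{TF}0\neq k\in K\text{ and }0\neq b\in B\quad&\Rightarrow\quad kb\neq0,\\
\tag{Subtractive}\label{Sub}p,q\in P\text{ and }p\leq q\quad&\Rightarrow\quad q-p\in P.
\end{align}
\end{definition}

Until the end of Section \ref{s:fund} we assume that
\begin{center}
\textbf{$B$ is a pre-Cartan semigroup in $A$ with projections $P$.}
\end{center}

\subsection{Germs}

By \eqref{Sub}, $0\in P$ and each $pP$ is a Boolean algebra. Let $X$ be the set of ultrafilters of $P$ and put $X_p=\{x\in X\mid p\in x\}$. We use the following facts from Stone duality (see \cite[\S2]{BJK26}). The sets $X_p$ form a basis of compact open sets for a Hausdorff topology, $X_p\neq\emptyset$ for $p\neq0$, and every compact open subset of $X_p$ is $X_q$ for some $q\leq p$. A proper filter $x$ is an ultrafilter exactly when each $q\notin x$ is annihilated by some member of $x$.

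The \emph{atoms} of $p_1,\dots,p_n\in P$ are the non-zero elements of the form
\[\prod_{i\in F}p_i\prod_{i\notin F}(1-p_i),\qquad\emptyset\neq F\subseteq\{1,\dots,n\},\]
where $p(1-q)$ stands for $p-pq$. They are pairwise orthogonal projections. Each $p_i$ is the sum of the atoms below it and annihilates the others, and the sets $X_e$, for $e$ an atom, partition $\bigcup_iX_{p_i}$.

For $x\in X$ let $A_x$ be the quotient of $A$ by $\{a\mid ap=0\text{ for some }p\in x\}$. This is a $K$-bimodule and a left $A$-module. The image $a_x$ of $a\in A$ is its \emph{germ} at $x$. Note that $(ap)_x$ is $a_x$ when $p\in x$ and $0$ otherwise. For $b\in B$ we have $bp=0$ exactly when $\s(b)p=0$, so
\begin{equation}\label{NonZero}
b_x\neq0\quad\Leftrightarrow\quad\s(b)\in x.
\end{equation}
In this case \eqref{TF} shows that $kb_x\neq0$ for all $k\neq0$.

\begin{lemma}\label{Local}
\leavevmode
\begin{enumerate}
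\item Let $b_1,\dots,b_n\in B$ and let $Q\subseteq P$ be a down-set which meets every $x\in X$. Then there are pairwise orthogonal $e_1,\dots,e_m\in Q$ with $b_i=\sum_jb_ie_j$ for all $i$.
\item Let $M\subseteq A$ be an additive subgroup with $MP\subseteq M$. If at each $x\in X$ the germ of $a\in A$ is the germ of some element of $M$, then $a\in M$. In particular, an element of $A$ is determined by its germs.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cover the compact set $\bigcup_iX_{\s(b_i)}$ by finitely many $X_{q_l}$ with $q_l\in Q$. Let the $e_j$ be those atoms of the $\s(b_i)$ and $q_l$ which lie below some $\s(b_i)$. Each $X_{e_j}$ meets some $X_{q_l}$, so $e_j\leq q_l$ and $e_j\in Q$. As $\s(b_i)=\sum_j\s(b_i)e_j$, we have $b_i=\sum_jb_ie_j$.

For (2), write $a=\sum_ik_ib_i$. The down-set $Q=\{p\in P\mid ap\in M\}$ meets every $x$, so (1) gives $a=\sum_jae_j\in M$.
\end{proof}

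\subsection{The Twist of Germs}

Regarding the $A_x$ as disjoint, we define
\[O_b=\{b_x\mid\s(b)\in x\}\qquad\text{and}\qquad\Sigma=\bigcup_{b\in B}O_b.\]
The germ $p_x$ is the same for all $p\in x$, and we identify it with $x$. For $\sigma=b_x\in\Sigma$ put
\[\s(\sigma)=x\qquad\text{and}\qquad\rr(\sigma)=\{p\in P\mid p\sigma=\sigma\},\]
where $\rr(\sigma)$ is regarded as undefined if this set is empty.

\begin{lemma}\label{Range}
Let $\sigma\in\Sigma$. Then $p\sigma\in\{\sigma,0\}$ for all $p\in P$, the set $\rr(\sigma)$ is empty or an ultrafilter, and for $a\in B$ we have $a\sigma\neq0$ exactly when $\s(a)\in\rr(\sigma)$.
\end{lemma}

\begin{proof}
Say $\sigma=b_x$. Then $p\sigma=(b\s(pb))_x$, which is $\sigma$ or $0$. The set $\rr(\sigma)$ omits $0$, is closed under products and is an up-set in $P$. If it contains $p$ but not $q$ then $q\sigma=0$, so it contains $p-pq$, which annihilates $q$. This proves the second claim. The third follows from \eqref{NonZero} and $\s(ab)=\s(\s(a)b)$.
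\end{proof}

When $\sigma=a_y$ and $\tau=b_x$ are in $\Sigma$ and $\rr(\tau)=y$, we define
\[\sigma\tau=a\tau=(ab)_x.\]
This is non-zero by Lemma \ref{Range}. It depends only on the germ of $a$, since $a\tau=ap\tau$ for all $p\in y$.

\begin{theorem}\label{GermTwist}
With this product and the action of $T$ by scalars, $\Sigma$ is a twist with unit space $X$. The sets $O_b$ form a basis of compact open sections, and
\[O_aO_b=O_{ab},\qquad O_{tb}=tO_b,\qquad O_a\subseteq O_b\ \Leftrightarrow\ a\leq b.\]
Every compact open section is a finite union of sets $O_b$ with disjoint sources. If $B$ is an inverse semigroup then $\Sigma$ is a groupoid.
\end{theorem}

\begin{proof}
Let $\sigma=a_y$ and $\tau=b_x$ be composable. By Lemma \ref{Range}, $p(\sigma\tau)=pa\tau$ is non-zero exactly when $\s(pa)\in y$, that is, when $p\sigma\neq0$. So $\rr(\sigma\tau)=\rr(\sigma)$, and clearly $\s(\sigma\tau)=x$. Each $x\in X$ has range $x$ and is neutral, and associativity is inherited from $B$. Thus $\Sigma$ is a semicategory. The same lemma shows that $O_aO_b$ consists of the non-zero germs of $ab$, so it equals $O_{ab}$. If $a\leq b$ then $O_a\subseteq O_b$. Conversely, if $O_a\subseteq O_b$ then $a$ and $b\s(a)$ have the same germs, so they are equal by Lemma \ref{Local}.

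If $a_x=b_x$ then $ap=bp$ for some $p\in x$. Hence
\begin{equation}\label{Cap}
O_a\cap O_b=\bigcup_{c\leq a,b}O_c.
\end{equation}
So the $O_b$ form a basis for a topology, and the $O_{bp}$ form a basis for the subspace $O_b$. The source map is a bijection from $O_b$ to $X_{\s(b)}$ taking $O_{bp}$ to $X_{\s(b)p}$, and hence a homeomorphism. Thus $\s$ is a local homeomorphism and each $O_b$ is a compact open section. Also $\rr^{-1}[X_p]=\bigcup_bO_{pb}$, so $\rr$ is continuous with open domain.

Suppose $\sigma=a_y$ and $\tau=b_x$ are composable and $\sigma\tau\in O_c$. Then $abp=cp$ for some $p\in x$, so $O_aO_{bp}\subseteq O_c$. Thus the product is continuous. Suppose instead that they are not composable. By maximality of $y$, some $q\in y$ has $q\tau=0$, so $qbp=0$ for some $p\in x$. Then $O_{aq}O_{bp}=\emptyset$, so the neighbourhood $O_{aq}\times O_{bp}$ of $(\sigma,\tau)$ misses $\Sigma^2$. Thus $\Sigma^2$ is closed and $\Sigma$ is ample.

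We have $\s(tb)=\s(b)$ and so $tO_b=O_{tb}$. The action is free, because $(t-1)\sigma=0$ forces $t=1$. The remaining twist axioms hold because $B$ commutes with $K$.

A compact open section $V$ is a finite union of sets $O_{b_i}$. For each atom $e$ of the $\s(b_i)$, choose $i(e)$ with $e\leq\s(b_{i(e)})$. The sets $O_{b_{i(e)}e}$ lie in $V$ and their sources partition $\s[V]$, so their union is $V$.

Lastly, if $B$ is inverse and $\sigma=b_x$ then $b^{-1}\sigma=x\neq0$. So $\sigma$ has a range $y$ and a left inverse $(b^{-1})_y$. A category in which all arrows have left inverses is a groupoid.
\end{proof}

The ultrafilters $\mathcal U(B)$ of the poset $B$ are topologised by the sets $\{F\mid b\in F\}$. They carry the product $F\cdot G=(FG)^\leq$, the upward closure of $FG$, defined when $0\notin FG$ \cite[Proposition 6.3]{BJK26}. This is the same object, so $\Sigma$ depends only on the abstract restriction semigroup $B$ and its $T$-action.

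\begin{proposition}
The map $\sigma\mapsto F_\sigma=\{b\in B\mid\sigma\in O_b\}$ is an isomorphism of topological semicategories from $\Sigma$ onto $\mathcal U(B)$.
\end{proposition}

\begin{proof}
Each $F_\sigma$ is a proper filter by \eqref{Cap}. Given any proper filter $F$, extend the directed set $\s[F]$ to an ultrafilter $x$ of $P$. Any $a,b\in F$ have a lower bound $c\in F$, and $a\s(c)=c=b\s(c)$ gives $a_x=b_x\neq0$. So $F\subseteq F_\sigma$ for some $\sigma$. Next suppose $F_\sigma\subseteq F_\tau$ with $\sigma=b_x$. Then $\tau\in O_{bp}$ for all $p\in x$, so $\s(\tau)=x$ and $\tau=\sigma$. It follows that the map is a bijection onto $\mathcal U(B)$, and it matches the two bases. The arguments for continuity of the product and closedness of $\Sigma^2$ above show that $F_{\sigma\tau}=(F_\sigma F_\tau)^\leq$ for composable pairs, and that $0\in F_\sigma F_\tau$ for all other pairs.
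\end{proof}

\section{Lattice-Cartan Restriction Semigroups}\label{s:main}

By a \emph{$T$-ideal} of $B$ we mean a non-empty down-set invariant under $T$. The $T$-ideals form a distributive lattice under union and intersection, and taking spans turns unions into sums. Our axiom asks that it be a lattice homomorphism.

\begin{definition}
A pre-Cartan semigroup $B$ is \emph{lattice-Cartan} if, for all $T$-ideals $I$ and $J$,
\[\tag{Intersections}\label{Int}\spn(I)\cap\spn(J)=\spn(I\cap J).\]
\end{definition}

Let $\Sigma$ be the twist of germs of $B$, let $S=\Sigma/T$ and write $\hat b=1_{O_b}$. Without any further axiom, $A$ is a quotient of $K(S;\Sigma)$.

\begin{proposition}\label{Quotient}
There is a unique $K$-algebra homomorphism $\pi:K(S;\Sigma)\to A$ with $\pi(\hat b)=b$ for all $b\in B$. It is surjective and satisfies
\begin{equation}\label{Expansion}
\pi(f)_x=\sum_{\dot\sigma\in S_x}f(\sigma)\sigma.
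\end{equation}
\end{proposition}

\begin{proof}
By Theorem \ref{GermTwist}, the $\hat b$ span $K(S;\Sigma)$ and $\hat a\hat b=\widehat{ab}$. The sum in \eqref{Expansion} is finite, linear in $f$ and independent of the orbit representatives, and for $f=\hat b$ it equals $b_x$. So if $\sum_ik_i\hat b_i=0$ then all germs of $\sum_ik_ib_i$ vanish, and this element is $0$ by Lemma \ref{Local}. Thus $\pi$ is well defined, and the other claims follow by linearity.
\end{proof}

\begin{theorem}\label{Main}
The following are equivalent.
\begin{enumerate}
\item $B$ is lattice-Cartan.
\item For each $x\in X$, representatives of the $T$-orbits in $\Sigma_x$ form a basis of the left $K$-module $A_x$.
\item $\pi$ is an isomorphism from $K(S;\Sigma)$ onto $A$.
\end{enumerate}
If $B$ is an inverse semigroup, it suffices in (1) to have \eqref{Int} for $J=TP$.
\end{theorem}

\begin{proof}
As $\Sigma_x$ spans $A_x$, condition (2) says that in any relation
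\begin{equation}\label{Relation}
\sum_{i=1}^nk_i(b_i)_x=0,
\end{equation}
where the $(b_i)_x$ are non-zero and lie in distinct orbits, we must have $k_1=0$. Given such a relation, fix $p\in x$ with $\sum_ik_ib_ip=0$.

(1)$\Rightarrow$(2). Let $J=Tb_1P$ and $I=\{0\}\cup\bigcup_{i>1}Tb_iP$. Then $k_1b_1p$ lies in the spans of both $I$ and $J$, and hence in $\spn(I\cap J)$. Every element of $I\cap J$ has zero germ at $x$, since a non-zero germ would lie in two distinct orbits. So $k_1(b_1)_x=0$ and $k_1=0$.

If $B$ is inverse, first multiply \eqref{Relation} on the left by $b_1^{-1}$. The first germ becomes the unit $x$. The others become $0$ or lie outside $Tx$, because $b_1^{-1}(b_i)_x=tx$ would give $b_1b_1^{-1}(b_i)_x=t(b_1)_x\neq0$ and hence $(b_i)_x=t(b_1)_x$. The argument above now works with $J=TP$.

(2)$\Rightarrow$(1). Take $a\in\spn(I)\cap\spn(J)$ and $x\in X$. As $I$ and $J$ are $T$-invariant, every basis vector occurring in $a_x$ has the form $b_x=c_x$ with $b\in I$ and $c\in J$. For some $q\in x$ we have $bq=cq\in I\cap J$, and this element has the same germ. So $a_x$ is the germ of an element of $\spn(I\cap J)$, and Lemma \ref{Local} gives $a\in\spn(I\cap J)$. The reverse inclusion is trivial.

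(2)$\Rightarrow$(3). If $\pi(f)=0$ then \eqref{Expansion} shows that $f$ vanishes on every $\Sigma_x$.

(3)$\Rightarrow$(2). Injectivity gives $\sum_ik_i\widehat{b_ip}=0$. Evaluating this function at $(b_1)_x$ yields $k_1=0$.
\end{proof}

Call $B$ \emph{complete} if $B$ and $P$ are both closed under sums $a+b$ with $\s(a)\s(b)=0$.

\begin{theorem}\label{Converse}
For every twist $\Sigma'$ over an ample semicategory $S'$, the functions $1_V$ form a complete lattice-Cartan semigroup $B(\Sigma')$ in $K(S';\Sigma')$ whose twist of germs is isomorphic to $\Sigma'$. This gives a bijection between isomorphism classes of twists and isomorphism classes of triples $(A,B,P)$ with $B$ a complete lattice-Cartan semigroup.
\end{theorem}

\begin{proof}
The map $V\mapsto1_V$ is injective and multiplicative, so $B(\Sigma')$ is a restriction semigroup. Its projections are the $1_U$ with $U$ a compact open set of units. It is pre-Cartan, because the non-zero values of $1_V$ are central units and differences of compact open sets of units are compact open. It is complete, because the union of two sections with disjoint sources is a section.

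Stone duality identifies $X$ with the unit space of $\Sigma'$. The function $f1_U$ agrees with $f$ on $\s^{-1}[U]$ and vanishes elsewhere, so the germ $f_x$ determines the values of $f$ on $\Sigma'_x$. Conversely, if $V$ and $W$ share a point over $x$ then, as $V\cap W$ is open, $VU=WU$ for some compact open $U\ni x$. Therefore
\[\sigma\mapsto(1_V)_{\s(\sigma)},\qquad\text{for any }V\ni\sigma,\]
is a well-defined bijection from $\Sigma'$ onto the twist of germs. It takes $V$ to $O_{1_V}$, so it is a homeomorphism. It preserves sources, and it preserves ranges, products and the action because $1_U1_V=1_{UV}$, $1_V1_W=1_{VW}$ and $1_{tV}=t1_V$. Evaluation at points of $\Sigma'_x$ shows that germs in distinct orbits are independent, so $B(\Sigma')$ is lattice-Cartan by Theorem \ref{Main}.

Finally, let $B$ be complete and lattice-Cartan with twist of germs $\Sigma$. By Theorem \ref{GermTwist}, each $1_V$ is a sum of elements $\hat b$ with orthogonal sources, which can be taken to be projections if $V\subseteq X$. So the isomorphism $\pi$ maps $B(\Sigma)$ onto $B$ and its projections onto $P$. The two constructions are thus mutually inverse.
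\end{proof}

\begin{corollary}\label{Characterisation}
A $K$-algebra is a twisted Steinberg algebra of an ample semicategory if and only if it contains a lattice-Cartan restriction semigroup. It is a twisted Steinberg algebra of an ample groupoid if and only if it contains a lattice-Cartan inverse semigroup.
\end{corollary}

\begin{proof}
By Theorems \ref{GermTwist}, \ref{Main} and \ref{Converse}, it only remains to find an inverse semigroup when $S'$, and hence $\Sigma'$, is a groupoid. The compact open bisections form an inverse semigroup and a basis. So the corresponding $1_V$ give an inverse subsemigroup of $B(\Sigma')$ with the same projections and the same germs. It spans by Lemma \ref{Local} and is lattice-Cartan by Theorem \ref{Main}.
\end{proof}

Taking $T=\{1\}$ characterises the untwisted algebras, while the algebras of \cite{BCLN26} are those obtained from Hausdorff groupoids with $T=K^\times$.

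\section{Meets, Distributivity and Coproducts}\label{s:forms}

For $T=\{1\}$, a pre-Cartan semigroup is \emph{Boolean-Cartan} in the sense of \cite{BJK26} if it has binary meets and these extend to an operation $\wedge:A\times B\to A$ which is linear in $A$. The next result shows that \cite[Theorem 7.6]{BJK26} is exactly the untwisted Hausdorff case of Theorem \ref{Main}.

\begin{proposition}\label{Meets}
Let $T=\{1\}$. Then $S$ is Hausdorff if and only if $B$ has binary meets. Moreover, $B$ is Boolean-Cartan if and only if it is lattice-Cartan and has binary meets.
\end{proposition}

\begin{proof}
Suppose $B$ has meets, so that $O_a\cap O_b=O_{a\wedge b}$ by \eqref{Cap}. Points with different sources are separated using $X$. Distinct points $a_x$ and $b_x$ are separated by $O_a\setminus O_{a\wedge b}$ and $O_b$, the first set being open because $O_a$ is Hausdorff and $O_{a\wedge b}$ is compact. Conversely, if $S$ is Hausdorff then $O_a\cap O_b$ is a compact open subset of $O_a$. So it equals some $O_c$, and $c=a\wedge b$ by Theorem \ref{GermTwist}.

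If $B$ is Boolean-Cartan, take a relation \eqref{Relation} and apply $\wedge\,b_1$ to $\sum_ik_ib_ip=0$. For $i>1$, the element $b_ip\wedge b_1$ has zero germ at $x$. Hence $k_1(b_1)_x=0$, and $B$ is lattice-Cartan by Theorem \ref{Main}. Conversely, if $B$ is lattice-Cartan with meets, identify $A$ with $KS$. Pointwise multiplication by $\hat b$ is linear and sends $\hat a$ to $\widehat{a\wedge b}$, so it is the required operation.
\end{proof}

Over a field our axiom takes two further forms. The first makes no mention of the order or of $T$. The second asks, like the meet axiom, that an operation on $B$ extend linearly; it is modelled on the coproduct in \cite{Mrc07}. We write $D=\spn(P)$ and regard $A$ as a module over this commutative algebra by right multiplication.

\begin{proposition}
Let $K$ be a field and let $B$ be pre-Cartan for the trivial group.
\begin{enumerate}
\item $K^\times B$ is lattice-Cartan for $T=K^\times$ if and only if the subspaces $bD$, for $b\in B$, generate a distributive lattice.
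\item $B$ is lattice-Cartan for $T=\{1\}$ if and only if $b\mapsto b\otimes b$ extends to a linear map $\Delta:A\to A\otimes_DA$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The semigroup $K^\times B$ is pre-Cartan, with $\s(tb)=\s(b)$. If it is lattice-Cartan then the subspaces $bD=\spn(TbP)$ lie in a homomorphic image of the distributive lattice of $T$-ideals. Conversely, take a relation \eqref{Relation}, where we may assume $b_i\in B$. Distributivity gives
\[k_1b_1p\in b_1D\cap\sum_{i>1}b_iD=\sum_{i>1}(b_1D\cap b_iD).\]
The germ at $x$ of an element of $b_1D\cap b_iD$ lies on two distinct lines and so vanishes. Thus $k_1=0$.

(2) If $\Delta$ exists then it is $D$-linear, as $bp\otimes bp=(b\otimes b)p$. So it induces a linear map $A_x\to A_x\otimes_KA_x$ sending each $\sigma\in\Sigma_x$ to $\sigma\otimes\sigma$. If $\Sigma_x$ were dependent, some $\sigma\in\Sigma_x$ would be a combination $\sum_ik_i\sigma_i$ of other, independent, elements of $\Sigma_x$, with all $k_i\neq0$. Then $\sum_{i,j}k_ik_j\,\sigma_i\otimes\sigma_j=\sum_ik_i\,\sigma_i\otimes\sigma_i$. This forces a single term with coefficient $1$, which is absurd.

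Conversely, let $B$ be lattice-Cartan and suppose $\sum_ik_ib_i=0$. We must show that $w=\sum_ik_i\,b_i\otimes b_i$ vanishes. At any $x$, the coefficients of the $b_i$ with a given non-zero germ add up to $0$. Choose $p\in x$ such that $b_ip=b_jp$ whenever the germs agree and $b_ip=0$ whenever the germ is zero. Then $wp=0$. Applying Lemma \ref{Local}(1) to $Q=\{p\mid wp=0\}$ gives $w=\sum_jwe_j=0$.
\end{proof}

\section{Fundamental Semigroups}\label{s:fund}

Some axiom like \eqref{Int} is needed in general, since a group can span an algebra without being independent. Here we consider semigroups at the opposite extreme from groups. Call $B$ \emph{fundamental} if, for all $a,b\in B$,
\[\s(a)=\s(b)\text{ and }\s(pa)=\s(pb)\text{ for all }p\in P\quad\Rightarrow\quad a_x\in Tb_x\text{ for all }x\in X.\]
For $T=\{1\}$ the conclusion just says $a=b$. Call $f\in K(S;\Sigma)$ \emph{singular} if the set where it is non-zero has empty interior. For untwisted groupoids, the first statement below is a form of the uniqueness theorems in \cite{CEPSS19,SS21}.

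\begin{theorem}\label{Fundamental}
If $B$ is fundamental then the kernel of $\pi$ consists of singular functions. Conversely, for every algebra ideal $N$ of $K(S;\Sigma)$ consisting of singular functions, $b\mapsto\hat b+N$ embeds $B$ as a pre-Cartan semigroup in $K(S;\Sigma)/N$.
\end{theorem}

\begin{proof}
Suppose $f=\sum_ik_i\hat b_i$ lies in the kernel and is not singular. Then there is a non-zero $e\in P$ such that $f\hat e'\neq0$ whenever $0\neq e'\leq e$. Shrinking $e$, we can assume that each $b_ie$ is zero or has source $e$. If $\dot O_{b_ie}$ and $\dot O_{b_je}$ intersect, we can shrink $e$ further so that $b_ie\in Tb_je$. Do this for each pair in turn and collect terms in $f\hat e$. Applying $\pi$, we obtain a relation
\[\sum_{i=1}^ml_ic_i=0,\qquad m\geq1,\quad l_i\neq0,\quad\s(c_i)=e\neq0,\]
with the sets $\dot O_{c_i}$ pairwise disjoint. Among all such relations, for all $e$, choose one with $m$ minimal.

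By \eqref{TF}, $m\geq2$. As $B$ is fundamental, $\s(pc_1)\neq\s(pc_2)$ for some $p\in P$. So some atom $e'$ of $\s(pc_1),\dots,\s(pc_m)$ lies below exactly one of $\s(pc_1)$ and $\s(pc_2)$. Note that $e'\leq e$. Each $pc_ie'=c_i\s(pc_i)e'$ is either $c_ie'$ or $0$, and both cases occur. Multiplying the relation by $p$ on the left and $e'$ on the right thus gives a shorter one of the same kind, a contradiction.

For the converse, note that $k\hat b\notin N$ for non-zero $k$ and $b$, as this function is non-zero on $O_b$. Suppose $\hat a-\hat b\in N$. Multiplying on the right by $\hat e$, where $e=\s(a)-\s(a)\s(b)$, gives $\widehat{ae}\in N$ and so $e=0$. By symmetry $\s(a)=\s(b)$, and likewise $\s(pa)=\s(pb)$ for all $p$. So for each $x$ there are $t\in T$ and $q\in x$ with $aq=tbq$. Then $(t-1)\widehat{bq}\in N$, so $t=1$ or $bq=0$. In either case $a_x=b_x$, and hence $a=b$. The map is therefore injective. Its image is torsion-free by the first observation, and the other pre-Cartan axioms are inherited from the $\hat b$.
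\end{proof}

\begin{corollary}
If $B$ is fundamental and $S$ is Hausdorff then $B$ is lattice-Cartan. In particular, for $T=\{1\}$, every fundamental pre-Cartan semigroup with binary meets is Boolean-Cartan.
\end{corollary}

\begin{proof}
A locally constant singular function is zero. Now apply Theorems \ref{Fundamental} and \ref{Main} and Proposition \ref{Meets}.
\end{proof}

The Hausdorff assumption cannot be dropped here, as we will see in Remark \ref{SingularExample}.

\section{An Algebra with no Hausdorff Model}\label{s:new}

Different semicategories can have isomorphic algebras, so it is not obvious that Corollary \ref{Characterisation} covers any new algebras. To see that it does, assume in this section that
\begin{center}
\textbf{$K$ is a field.}
\end{center}
Let $G$ be the disjoint union of the pair groupoid $\mathbb N\times\mathbb N$ and the group $\mathbb Z$. Let the points of $\mathbb N\times\mathbb N$ be isolated, and give $j\in\mathbb Z$ the basic neighbourhoods $\{j\}\cup\{(n,n)\mid n\geq n_0\}$. This is a second countable ample groupoid, and
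\[KG=K[z^{\pm1}]\oplus R.\]
Here $R$ is the ideal of $\mathbb N\times\mathbb N$ matrices with finitely many non-zero entries, $z^j$ is the characteristic function of $\{j\}\cup\{(n,n)\mid n\in\mathbb N\}$, and $zr=r=rz$ for $r\in R$.

\begin{theorem}\label{NoModel}
The algebra $KG$ is isomorphic neither to the Steinberg algebra of a Hausdorff ample semicategory nor to a twisted Steinberg algebra of a Hausdorff ample groupoid.
\end{theorem}

\begin{proof}
Suppose $A=KG$ is identified with $K(S;\Sigma)$, where $S$ is Hausdorff and either $T=\{1\}$ or $S$ is a groupoid. Let $\rho:A\to K[z^{\pm1}]$ be the projection with kernel $R$ and put $\epsilon=z-1$. Then $\epsilon a=\epsilon\rho(a)$ for all $a$, so $\epsilon q\in\{0,\epsilon\}$ for every idempotent $q$.

As $\epsilon$ is locally constant on $\Sigma$, the sources of the points where it is non-zero form a non-empty open set. If this set had two points, a compact open set $U$ of units containing just one of them would give $\epsilon1_U\notin\{0,\epsilon\}$. So it consists of one isolated unit $x$, and $p=1_{\{x\}}$ satisfies $\rho(p)=1$. Then $1-p$ is an idempotent in $R$, which can be diagonalised by an invertible element of $1+R$. It follows that $pAp\cong A$. On the other hand, the points of $\Sigma_x$ are isolated, so $pAp$ is a twisted algebra of the monoid $M=xSx$. Thus $A$ has a basis $(u_m)_{m\in M}$, including $1$, with $u_mu_n\in Tu_{mn}$.

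We claim that every $\rho(u_m)$ is a non-zero monomial. If $S$ is a groupoid then $u_m$ is invertible and this is clear. If $T=\{1\}$ then $L=\{\rho(u_m)\mid m\in M\}$ is a commutative monoid, and $u_m\mapsto\rho(u_m)$ defines a homomorphism from $A$ onto the abstract monoid algebra of $L$. As $R$ is generated as an ideal by commutators, this homomorphism factors through $\rho$. Hence $L$ is a basis of $K[z^{\pm1}]$. So $l\mapsto l\otimes l$ defines a unital homomorphism from $K[z^{\pm1}]$ to its tensor square, the Laurent polynomials in two variables. It sends $z^j=\sum_lk_ll$ to the unit $\sum_lk_l\,l\otimes l$, which must be a monomial and so has tensor rank one. Thus $L$ contains a multiple of each $z^j$. Being a basis, it contains nothing else, which proves the claim.

Giving $u_m$ the degree of $\rho(u_m)$ now defines a $\mathbb Z$-grading of $A$ for which $\rho$ is graded. So $R$ is a graded ideal, and hence so is its annihilator, which is $\epsilon K[z^{\pm1}]$. Applying $\rho$, we find that $z-1$ generates a graded ideal of $K[z^{\pm1}]$. This is false, as a proper graded ideal of $K[z^{\pm1}]$ is zero.
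\end{proof}

Over $\mathbb F_2$ there are no twists, so in that case $KG$ is not a twisted Steinberg algebra of any Hausdorff ample semicategory.

\section{Diagonal Subalgebras}\label{s:diag}

The \emph{diagonal} of $K(S;\Sigma)$ is the span $D$ of the $1_U$, for compact open $U\subseteq S^0$. We now ask when $D$ can replace the semigroup in Theorem \ref{Converse}.

Let $S$ be a groupoid and let $H$ be the interior of its isotropy, so that $S$ is \emph{effective} when $H=S^0$. Call a unit $x$ \emph{Hausdorff} if distinct points of $S_x$ have disjoint neighbourhoods. Restricting $\Sigma$ to a subgroup of $xSx$ gives a twisted group algebra. We say the subgroup \emph{has only trivial units} if every invertible element of this algebra is a $K^\times$-multiple of a single basis element. For Hausdorff groupoids, where (2) is vacuous, results of the following kind are due to Steinberg \cite{Ste19} and, with twists, to Armstrong et al.\ \cite{A23}.

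\begin{theorem}\label{Rigid}
Let $K$ be commutative with no idempotents but $0$ and $1$, let $T=K^\times$, and let $\Sigma$ and $\Sigma'$ be twists over ample groupoids $S$ and $S'$. Suppose that
\begin{enumerate}
\item $xHx$ has only trivial units for a dense set of $x\in S^0$, and
\item $xSx$ has only trivial units for every non-Hausdorff $x\in S^0$.
\end{enumerate}
If some isomorphism $K(S';\Sigma')\to K(S;\Sigma)$ maps diagonal onto diagonal, then $\Sigma'\cong\Sigma$.
\end{theorem}

\begin{proof}
Identify the two algebras, and identify both twists with their twists of germs by Theorem \ref{Converse}. In both semigroups the projections are the idempotents of $D$. So they give the same space $X$ and the same modules $A_x$, which contain both $\Sigma_x$ and $\Sigma'_x$. It suffices to show that $\Sigma'_x\subseteq\Sigma_x$ for all $x$. Equality then follows from Theorem \ref{Main}(2), as $\Sigma'_x$ is $T$-invariant and spans $A_x$. Moreover, elements of the two semigroups with the same germ at $x$ agree after multiplication by some $p\in x$, so the topologies and products agree too.

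By Lemma \ref{Range} and Theorem \ref{Main}(2), the germs in $A_x$ fixed by every $p\in x$ are the combinations of elements of $x\Sigma x$. They form the twisted group algebra $C_x$ of $xSx$, with product $a_xc_x=(ac)_x$.

Take an element $c_x\in\Sigma'_x$ with range $y$, where $c$ comes from a bisection of $\Sigma'$, and write $c^{-1}$ for the element given by the inverse bisection. Expand
\[c_x=\sum_{i=1}^nk_i(b_i)_x,\]
where the $k_i$ are non-zero and the $b_i$ come from bisections of $\Sigma$ and have non-zero germs in distinct orbits. Each $p\in y$ fixes $c_x$ and fixes or kills each $(b_i)_x$, so by independence all the $(b_i)_x$ have range $y$. Hence
\[u=(b_1^{-1}c)_x=\sum_{i=1}^nk_i(b_1^{-1}b_i)_x\in C_x,\]
and these $n$ germs also lie in distinct orbits. The germ $v=(c^{-1}b_1)_x$ is in $C_x$ too, since for $p\in x$ we have $pc^{-1}=c^{-1}\s(pc^{-1})$ with $\s(pc^{-1})\in y$. As $cc^{-1}$ and $b_1b_1^{-1}$ belong to $y$, we get $uv=x=vu$. So $u$ is invertible. If $x$ is not Hausdorff then (2) gives $n=1$ and $k_1\in T$, so $c_x\in\Sigma_x$.

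If $x$ is Hausdorff, choose $e\in x$ below $\s(c)$ and all the $\s(b_i)$ such that $ce=\sum_ik_ib_ie$ and the sets $\dot O_{b_ie}$ are pairwise disjoint. The previous paragraph then applies at every point of $X_e$, with the same $k_i$ and $b_i$. In particular, the open sets $\dot O_{b_1^{-1}b_ie}$ consist of isotropy and so lie in $H$. Pick $w\in X_e$ in the dense set from (1). Then $\sum_ik_i(b_1^{-1}b_i)_w$ is invertible in $C_w$ and supported on $wHw$. Discarding the terms of its inverse outside this subgroup gives an inverse in the algebra of $wHw$. So again $n=1$ and $k_1\in T$.
\end{proof}

Condition (1) is automatic for effective groupoids. We finish by showing that (2) cannot be omitted, even for effective groupoids with a single non-Hausdorff unit. The construction is in the spirit of Exel's example \cite{Exe11} of an effective groupoid whose diagonal is not maximal commutative.

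\begin{theorem}\label{NonRigid}
Let $K$ be any non-zero ring in which some prime $\ell$ is invertible, for instance any field. There are non-isomorphic second countable effective ample groupoids $G$ and $G'$, with the same compact unit space, and an isomorphism $KG\to KG'$ which is the identity on the diagonal.
\end{theorem}

\begin{proof}
Let $E=\mathbb F_\ell^3$ and let $\Lambda=(\lambda_1,\dots,\lambda_4)$ be non-zero, pairwise non-proportional linear forms on $E$ with no common non-zero root. Let $E$ act on $Y=\mathbb N\times\{1,2,3,4\}\times\mathbb F_\ell$ by
\[v\cdot(n,i,j)=(n,i,j+\lambda_i(v)).\]
Extend the action to the one-point compactification $Y\cup\{\infty\}$, and let $G_\Lambda$ be its groupoid of germs. This consists of the orbit relation on $Y$, whose points are isolated, together with a copy of $E$ as the isotropy group at $\infty$. The germs of $v\in E$ form a compact open bisection $W_v$, whose cofinite subsets containing $v$ form a neighbourhood basis at $v$. The groupoid is ample and second countable. It is effective, because each $v\neq0$ moves points arbitrarily close to $\infty$.

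A compact open section is either a finite set of isolated arrows or differs by such a set from some $W_v$. Hence
\[KG_\Lambda=KE\oplus R,\qquad R=\bigoplus_{n,i}M_\ell(K),\]
where $v\in E$ stands for the characteristic function of $W_v$. Extend $\lambda_i$ to a homomorphism $KE\to K[\mathbb F_\ell]$ of group rings, and view $K[\mathbb F_\ell]$ as the circulant matrices. Then $c\in KE$ multiplies the block $(n,i)$ of the ideal $R$, on either side, as the matrix $\lambda_i(c)$. The diagonal is spanned by $1$ and the diagonal matrices in $R$. So, given another such list $\Lambda'$, any automorphism $\phi$ of $KE$ with $\lambda_i'\circ\phi=\lambda_i$ for all $i$ yields an isomorphism $\phi\oplus\mathrm{id}:KG_\Lambda\to KG_{\Lambda'}$ fixing the diagonal.

Such a $\phi$ always exists. Put $Z=\mathbb Z[1/\ell]$ and let $\zeta$ be a primitive complex $\ell$-th root of unity. Let $L$ be any set of representatives for the non-zero forms up to proportionality. We have the usual decomposition
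\[ZE\cong Z\times\prod_{\lambda\in L}Z[\zeta],\qquad v\mapsto\bigl(1,(\zeta^{\lambda(v)})_{\lambda\in L}\bigr).\]
Its idempotents are the average $e_0$ of $E$ and the elements $e_\lambda-e_0$, where $e_\lambda$ is the average of $\ker\lambda$. Likewise $Z[\mathbb F_\ell]\cong Z\times Z[\zeta]$, and $\lambda:ZE\to Z[\mathbb F_\ell]$ is the projection onto the first factor and the factor indexed by $\lambda$. Choose $L\supseteq\Lambda$ and $L'\supseteq\Lambda'$, and a bijection $L\to L'$ sending each $\lambda_i$ to $\lambda_i'$. Matching the factors of the two decompositions by this bijection gives the required automorphism of $ZE$, and tensoring with $K$ gives $\phi$.

Now take
\[\Lambda=(v_1,\,v_2,\,v_3,\,v_1+v_2)\qquad\text{and}\qquad\Lambda'=(v_1,\,v_2,\,v_3,\,v_1+v_2+v_3).\]
The non-isolated arrows of either groupoid are the elements of $E$. Such an arrow lies in the closure of the unit space exactly when it is a root of one of the four forms. The number of non-isolated arrows outside that closure is therefore
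\[(\ell-1)^2(\ell-2)\ \text{ for }G_\Lambda\qquad\text{and}\qquad(\ell-1)^3-(\ell-1)(\ell-2)\ \text{ for }G_{\Lambda'}.\]
These numbers differ by $\ell-1$, so the groupoids are not isomorphic.
\end{proof}

\begin{remark}\label{SingularExample}
As $|L|=\ell^2+\ell+1>4$, the elements of $KE$ killed by all four $\lambda_i$ form a non-zero ideal $N$ of $KG_\Lambda$. They vanish at every isolated arrow and so are singular. Also $B(G_\Lambda)$ is fundamental, since a section of a groupoid of germs is determined by the partial map it induces on the unit space. By Theorems \ref{Fundamental} and \ref{Main}, its image in $KG_\Lambda/N$ is a fundamental pre-Cartan semigroup which is not lattice-Cartan. Thus outside the Hausdorff case one can neither omit \eqref{Int} nor replace the semigroup by the diagonal, even for effective groupoids.
\end{remark}

\end{document}
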